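\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bdry}{\partial}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title[The contact class of genus one open books]
{On the contact class of genus one open books with connected binding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Honda, Kazez and Mati\'c proved that an open book with once-punctured
torus page has nonzero contact class exactly when its monodromy is
right-veering. We extend this criterion to genus one pages with any
number of boundary components, permuted cyclically by the monodromy.
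Such a monodromy determines a mapping class of the once-punctured
torus. Apart from one explicit family, which has to be excluded, the
contact class $c^+$ is nonzero if and only if this mapping class is
right-veering. For planar pages $c^+$ is always nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Every open book which supports a tight contact structure has
right-veering monodromy \cite{HKM1}. For the once-punctured torus the
converse was established by Honda, Kazez and Mati\'c \cite{HKM3} and,
independently, by Baldwin \cite{Ba1}. Both proofs use the
Ozsv\'ath--Szab\'o contact class $c(\xi)\in\widehat{HF}(-Y)$ of
\cite{OS1}, whose image in $HF^+(-Y)$ we denote by $c^+(\xi)$.

\begin{thm}[\cite{HKM3,Ba1}]\label{old}
Let $\xi$ be supported by an open book whose page is a once-punctured
torus. The following are equivalent: the monodromy is right-veering;
$\xi$ is tight; $c^+(\xi)\neq0$.
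\end{thm}

On larger pages right-veering no longer implies tight. This already
happens on the four-holed sphere \cite{Le}, whose open books were
studied further by Park \cite{Pa}, and for connected bindings with
fractional Dehn twist coefficient $\frac12$ \cite{KR}. The general
positive results ask for enough twisting at the binding. A
pseudo-Anosov monodromy with connected boundary, $n$ prongs and
coefficient $\frac kn$ gives a weakly fillable structure if $k\geq n$
\cite{HKM2}, and a universally tight one if $k\geq2$ \cite{CH}. With
several boundary components, capping off gives obstructions to the
nonvanishing of the contact class \cite{Ba3,BE}.

In this paper we keep the genus equal to one and the binding connected,
but let the page have any number $t$ of boundary components. The
monodromy then permutes these components cyclically. In the terminology
of Baker, Etnyre and Van Horn-Morris \cite{BEV}, this is an
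\emph{integral} open book: the page meets the boundary of a
neighborhood of the binding in $t$ parallel longitudes. It supports a
contact structure which is unique up to isotopy.

Let $P$ be the torus $\R^2/\Z^2$ with $t$ small round disks, centered
at the points $(\frac it,0)$, removed. Let $\tau$ be the translation by
$(\frac1t,0)$. Up to conjugacy, the monodromies in question are the maps
$h=\tau\varphi$, where $\varphi$ lies in the mapping class group
$\Mod(P)$ of $P$ relative to its boundary. We write $(Y_h,\xi_h)$ for
the resulting contact manifold.

Let $B$ be the mapping class group of the once-punctured torus, and let
$z\in B$ be the positive boundary twist. Filling in all the holes but
the $i$th turns $\varphi$ into an element $\kappa_i(h)\in B$. These $t$
elements lie over the same matrix $A\in SL(2,\Z)$, so they differ by
powers of the central element $z$. The \emph{reduced monodromy} $\bar h\in B$
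is their geometric mean, rounded up. Precisely, it is the unique
element over $A$ such that
\begin{equation}\label{reduced}
\kappa_1(h)\cdots\kappa_t(h)=\bar h^{\,t}z^{-r}
\quad\text{with }0\leq r\leq t-1.
\end{equation}

\begin{thm}\label{main}
Let $h$ be the monodromy of an integral open book with connected binding
and page of genus one. Assume that $\bar h$ is not a nonnegative power
of a positive Dehn twist about a nonseparating curve. Then
$$c^+(\xi_h)\neq0\quad\Longleftrightarrow\quad
\bar h\text{ is right-veering}.$$
In particular, if $\bar h$ is right-veering then $\xi_h$ is tight and
$c(\xi_h)\neq0$, and otherwise $\xi_h$ is not strongly fillable.
\end{thm}

For $t=1$ we have $\bar h=h$ and the excluded monodromies are Stein
fillable, so we are back at Theorem~\ref{old}. The assumption on
$\bar h$ holds whenever $Y_h$ is a rational homology sphere. For
$t\geq2$ it cannot be removed, because in the excluded family $\bar h$
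does not determine whether $c^+$ vanishes (Section~\ref{trace2}).

The passage from $h$ to $\bar h$ forgets almost all of the braiding of
the holes. The monodromy itself may have very negative twisting at the
binding while $\bar h$ is right-veering, so the theorem produces tight
structures from monodromies which are far from right-veering. It is
also a statement about ordinary open books of every genus. After
cabling, $\xi_h$ is supported by an ordinary open book of genus $t$ with
connected binding and fractional Dehn twist coefficient $\frac1t$. The
page contains $P$ as an invariant subsurface, and the monodromy on $P$
can be prescribed freely. The twisting criteria above do not apply to
these open books.

For planar pages there is no condition at all.

\begin{thm}\label{planar}
Every integral open book with connected binding and planar page supports
a contact structure with $c^+\neq0$.
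\end{thm}

Two questions are left open. For $t\geq2$ and $\bar h$ not
right-veering, we prove that $c^+(\xi_h)=0$ but do not decide whether
$\xi_h$ is overtwisted. We also do not determine $c^+$ throughout the
excluded family.

The contact class of rational open books was studied by Hedden and
Plamenevskaya \cite{HP} and by Conway \cite{Co}. Their nonvanishing
theorems concern surgeries on the binding of an ordinary open book, where
the page has connected boundary. Our main tool is the surgery triangle of
the binding. Its use for contact classes goes back to Lisca and Stipsicz
\cite{LS} and, in genus one, to Baldwin \cite{Ba1,Ba2}. We use the
twisted triangle of Ai and Peters \cite{AP} and their computation for
torus bundles; twisted triangles were applied to boundary twisting by
Hedden and Mark \cite{HM}. The use of $b_2^+$ in Section~\ref{twists} is
modeled on \cite{OSS}. The new ingredients are the following two
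observations. As negative boundary twists are added, $c^+$ can die only
at a moment when the Euler class vanishes. Moreover, the discrepancy
between this moment and the predicted one cannot increase under positive
Dehn twists, which forces it to be constant.

Section~\ref{review} collects background. Theorem~\ref{main} is proved
in Section~\ref{proof}, and Theorem~\ref{planar} in Section~\ref{zero}.

\section{Integral open books and the contact class}\label{review}

\subsection{Open books}\label{books}
In this section $P$ has genus zero or one, its boundary components are
$\gamma_1,\dots,\gamma_t$ with $t\geq2$, and $\tau$ is a diffeomorphism
of order $t$ which permutes them cyclically. Let $h=\tau\varphi$ with
$\varphi\in\Mod(P)$, and let
$$X=P\times[0,1]/(x,1)\sim(h(x),0).$$
The boundary of $X$ is a single torus. Let $\lambda\subset\bdry X$ be one
boundary component of a page, oriented as such. Let $\mu\subset\bdry X$
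be an orbit of the suspension flow, which closes up after $t$ turns.
Then $Y_h=X\cup V$, where $V$ is a solid torus with meridian $\mu$. The
core of $V$ is the binding, and it is homologous to $\lambda$. Filling
$X$ along $\lambda$ instead gives a sphere bundle or torus bundle over
the circle, which we call $M_h$.

We write $T_\delta$ for the positive Dehn twist about $\delta$, and set
$$D=T_{\gamma_1},\qquad \Delta=T_{\gamma_1}\cdots T_{\gamma_t}.$$
The boundary twists are central in $\Mod(P)$ and are permuted by $\tau$.
Conjugating by them therefore shows that
\begin{equation}\label{move}
hT_{\gamma_1}^{n_1}\cdots T_{\gamma_t}^{n_t}
\ \text{ is conjugate to }\ hD^{n_1+\dots+n_t}.
\end{equation}

The manifold $Y_h$ has an unbranched $t$-fold cyclic cover carrying the
ordinary open book $(P,h^t)$. A supporting contact form for $\xi_h$
lifts to a supporting form for this open book.

Give $V$ the Seifert fibration with regular fiber $\mu+t\lambda$. A
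regular fiber is a positive cable of the binding, and it is the binding
of an ordinary open book for $Y_h$. The new page is $S=P\cup Q$, where
$Q$ is a sphere with $t+1$ holes. The new monodromy is $\rho\varphi$,
where $\rho$ is independent of $\varphi$ and acts on $Q$ by a rotation
through $\frac1t$ of a turn. Positive cabling does not change the
supported contact structure \cite[Theorem~1.8]{BEV}, so $(S,\rho\varphi)$
supports $\xi_h$.

Call a curve in $P$ \emph{admissible} if it is nonseparating, or if it
encloses $k$ of the holes with $1\leq k\leq t-1$. Here a curve
\emph{encloses} $k$ holes if, after all holes are filled, it bounds a
disk containing exactly $k$ of them. An admissible curve $\delta$ is
nonseparating in $S$, so it can be made Legendrian on a page.
Consequently $\xi_{hT_\delta}$ is obtained from $\xi_h$ by Legendrian
surgery. In genus one, the twist about a curve enclosing all $t$ holes is
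a product of twelve nonseparating positive twists. Thus every product of
positive twists, which we call a \emph{positive word}, can be written
using admissible curves only.

\begin{lemma}\label{homology}
Suppose $P$ has genus one and $h$ acts on the homology of the closed
torus by $A$. If $\tr A=2$, then $b_1(Y_h)>0$. Otherwise
$|H_1(Y_h)|=t^2|2-\tr A|$, and $[\lambda]$ has order exactly $t$ in
$H_1(Y_h)$. If $P$ is planar, then $|H_1(Y_h)|=t^2$.
\end{lemma}

\begin{proof}
We have $H_1(X)=\Z\oplus C$, where $C$ is the cokernel of $h_*-1$ on
$H_1(P)$, and the first coordinate of $[\mu]$ is $t$. So $H_1(Y_h)$ is
infinite if $C$ is. If $C$ is finite, then it injects into $H_1(Y_h)$
with index $t$.

The boundary curves span a subgroup $\Z^t/(1,\dots,1)$ of $H_1(P)$. On
it, $h_*-1$ has cokernel $\Z/t$, generated by $[\lambda]$. In the planar
case this subgroup is all of $H_1(P)$. In genus one the quotient is
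$\Z^2$, so $C$ surjects onto $\operatorname{coker}(A-1)$. If $\tr A\neq2$,
the snake lemma gives an exact sequence
$0\to\Z/t\to C\to\operatorname{coker}(A-1)\to0$.
\end{proof}

\subsection{The once-punctured torus}
The group $B$ is the preimage of $SL(2,\Z)$ in the universal cover of
$SL(2,\R)$. It acts on the universal cover $\R$ of the circle of rays in
the plane, and we choose the coordinate so that $z$ acts by $+1$. The
fractional Dehn twist coefficient $c(x)$ of $x\in B$ is its translation
number. Let $a,b\in B$ be the positive twists about two curves meeting
once. We use the following standard facts; see \cite{HKM1,HKM2}.

\begin{enumerate}
\item[(B1)] $c(x)\in\Z$ if and only if $\tr x\geq2$.
\item[(B2)] A nonseparating positive twist $T$ has fixed points on $\R$,
and moves each point forward by an amount in $[0,\frac12)$. Hence
$c(x)\leq c(xT)\leq c(x)+\frac12$, and $c(x)<0$ implies $c(xT)\leq0$.
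\item[(B3)] $x$ is right-veering if and only if $c(x)>0$ or $x$ is
conjugate to $a^k$ with $k\geq0$.
\end{enumerate}

We order the elements of $B$ over a given matrix by declaring $x<xz$.

\subsection{Floer homology}\label{floer}
Floer homology is taken over $\Z/2$, and we abbreviate $c^+(\xi_h)$ to
$c^+(h)$. The class $c^+(\xi)$ lies in the summand of the
$\mathrm{Spin}^c$ structure of $\xi$. It vanishes if $\xi$ is overtwisted
\cite{OS1} and is nonzero if $\xi$ is strongly fillable \cite{Gh}.
Reversing the coorientation of $\xi$ conjugates $c^+(\xi)$
\cite[Theorem~2.10]{Gh}. We need four further results.

\s\n(F1) Suppose $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian
surgery, with cobordism $W$. Then
$F^+_{W,\spc}:HF^+(-Y')\to HF^+(-Y)$ sends $c^+(\xi')$ to $c^+(\xi)$ for
the canonical $\mathrm{Spin}^c$ structure $\spc$, and to zero for every
other $\spc$ \cite[Lemma~2.11]{Gh}. In particular, $c^+(h)\neq0$ implies
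$c^+(hw)\neq0$ for every positive word $w$.

\s\n(F2) If $b_2^+(W)>0$, then all the maps $F^\infty_{W,\spc}$ vanish
\cite[Lemma~8.2]{OS2}.

\s\n(F3) Surgery on a curve of the page parallel to $\gamma_1$, with the
page framing, gives $M_h$. Thus there is an exact sequence
$$HF^+(-M_h)\longrightarrow HF^+(-Y_h)
\xrightarrow{\ \sum F^+_{W,\spc}\ }HF^+(-Y_{hD^{-1}}),$$
where $W$ is the Legendrian surgery cobordism. The sequence remains exact
with coefficients in the Novikov field $\Lambda$ over $\Z/2$, twisted by
the class dual to the meridian $\eta$ of the surgery curve
\cite[Theorem~3.1]{AP}. Suppose that $Y_h$ and $Y_{hD^{-1}}$ are rational
homology spheres. Then the twisting on them is trivial, and the second
map becomes
$$\Phi=\sum_\spc q^{\,n(\spc)}F^+_{W,\spc}:
HF^+(-Y_h)\otimes\Lambda\longrightarrow HF^+(-Y_{hD^{-1}})\otimes\Lambda$$
for some exponents $n(\spc)$, where $q$ is the Novikov variable. In $M_h$
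the curve $\eta$ has intersection number $\pm t\neq0$ with the fiber. By
\cite{AP}, the twisted group of $-M_h$ is then $\Lambda$ if the fiber is
a torus and $0$ if it is a sphere. Hence $\dim_\Lambda\ker\Phi\leq1$ in
genus one, and $\Phi$ is injective in genus zero.

\s\n(F4) If $M$ is a torus bundle whose monodromy has trace less than
$2$, then $U$ acts surjectively on $HF^+(\pm M)$. This is part of
Baldwin's computation for torus bundles \cite{Ba2}.

\section{The reduced monodromy and the contact class}\label{proof}

\subsection{Definitions and the main argument}
From here until Section~\ref{zero}, $P$ and $\tau$ are as in the
introduction. By Theorem~\ref{old} we may assume $t\geq2$. We write
$r(h)$ for the integer in \eqref{reduced}, and we call $h$
\emph{regular} if $\tr\bar h\neq2$. By Lemma~\ref{homology}, this means
that $Y_h$ is a rational homology sphere.

The maps $\varphi\mapsto\kappa_i(\tau\varphi)$ are homomorphisms; the
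various once-punctured tori are identified by translations. A
nonseparating twist is sent by all of them to the same nonseparating
twist. A twist about a curve enclosing some holes is sent to $z$ if the
$i$th hole is enclosed, and to $1$ otherwise. This gives two rules.

\begin{enumerate}
\item[(R1)] If $\delta$ is nonseparating, then
$\overline{hT_\delta}=\bar h\,T_\delta$ and $r(hT_\delta)=r(h)$.
\item[(R2)] If $\delta$ encloses $k$ holes, then replacing $h$ by
$hT_\delta$ multiplies the left side of \eqref{reduced} by $z^k$. In
particular, replacing $h$ by $hD$ lowers $r$ by one and leaves $\bar h$
unchanged, unless $r(h)=0$. In that case $\bar h$ becomes $\bar hz$ and
$r$ becomes $t-1$.
\end{enumerate}

Let $\alpha=\{y=\frac12\}$ and $\beta=\{x=\frac1{2t}\}$. These curves in
$P$ meet once, and we let $a,b\in B$ be the images of $T_\alpha,T_\beta$.

\s\n{\bf Examples:}
\begin{enumerate}
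\item The monodromy $\tau T_\alpha T_\beta D^{-j}$ has $\bar h=ab$ for
$0\leq j\leq t-1$, and $\bar h=abz^{-1}$ for $j=t$. According to
Theorem~\ref{main}, its contact class survives exactly $t-1$ negative
boundary twists.
\item Let $\delta$ enclose all the holes, and let
$h=\tau T_\alpha T_\beta T_\delta^ND^{-tN}$. Then $\bar h=ab$, so $\xi_h$
is tight for every $N$. On the other hand, $h^t$ is the product of
$\Delta^{-tN}$ with $3t$ powers of twists about curves which are not
boundary parallel. The fractional Dehn twist coefficient is a
quasimorphism of defect at most one \cite{IK}, so the coefficients of
$h^t$ are at most $3t-tN$. For $N\geq4$, the $t$-fold cyclic cover of
$(Y_h,\xi_h)$ is therefore overtwisted.
\end{enumerate}

Call $h$ \emph{critical} if $c^+(h)\neq0$ and $c^+(hD^{-1})=0$. The proof
of Theorem~\ref{main} rests on the following statements.

\begin{lemma}\label{positive}
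For any two monodromies $h,h'$ there are $N\geq0$ and a positive word $w$
such that $h'\Delta^N=hw$.
\end{lemma}

\begin{lemma}\label{model}
$c^+(\tau)\neq0$ and $c^+(\tau T_\beta^{-1})=0$.
\end{lemma}

\begin{prop}\label{critical}
Let $h$ be regular and critical. Then $r(h)=t-1$. If moreover
$\tr\bar h<2$, then $c^+(h)$ lies in the image of $HF^\infty(-Y_h)$.
\end{prop}

By Lemmas~\ref{positive} and \ref{model}, together with \eqref{move} and
(F1), the class $c^+(hD^n)$ is nonzero for $n\gg0$ and zero for $n\ll0$.
By (F1), exactly one of the monodromies $hD^n$ is critical. For regular
$h$, let $u(h)\in B$ be the reduced monodromy of this critical one.
Proposition~\ref{critical} and (R2) say that the contact class dies just
when the reduced monodromy drops. Hence
\begin{equation}\label{threshold}
c^+(h)\neq0\quad\Longleftrightarrow\quad\bar h\geq u(h).
\end{equation}
Let $u_0(h)$ be the least right-veering element of $B$ over the matrix of
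$h$, and define the integer $e(h)$ by
$$u(h)=u_0(h)\,z^{e(h)}.$$
Boundary twists do not change $e(h)$.

\begin{prop}\label{monotone}
If $w$ is a positive word and both $h$ and $hw$ are regular, then
$e(hw)\leq e(h)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} for regular $h$]
Lemma~\ref{positive} and Proposition~\ref{monotone} give
$e(h')\leq e(h)$ for any two regular monodromies. So $e$ is a constant.

By Lemma~\ref{model} and (F1), the monodromy $\tau T_\alpha T_\beta$ has
nonzero contact class. Its reduced monodromy $ab$ has coefficient
$\frac16$, and so is the least right-veering element over its matrix.
Thus \eqref{threshold} gives $e\leq0$. Similarly,
$\tau T_\beta^{-1}T_\alpha^{-1}$ has zero contact class. Its reduced
monodromy has coefficient $-\frac16$, and so equals $u_0z^{-1}$. Thus
$e\geq0$. With $e=0$, the equivalence \eqref{threshold} is the assertion
of the theorem.
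\end{proof}

We now prove the four statements in turn. Monodromies which are not
regular are treated in Section~\ref{trace2}.

\subsection{Positive factorizations}

\begin{proof}[Proof of Lemma~\ref{positive}]
A generic pencil of plane cubics gives an elliptic fibration over the
sphere with twelve nodal fibers and infinitely many sections. Choose $t$
sections, and blow up their intersection points repeatedly until they are
disjoint. Sections pass only through smooth points of fibers, so the
fibers remain reduced and nodal. The monodromy factorization of the
resulting Lefschetz fibration (see \cite{Sm}) is a relation in $\Mod(P)$
of the form
$$T_{\gamma_1}^{n_1}\cdots T_{\gamma_t}^{n_t}=\text{a positive word},$$
in which twelve of the twists are nonseparating.

It follows that, for one nonseparating curve $\delta$, the element
$T_\delta^{-1}$ is a positive word times powers of boundary twists. All
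nonseparating curves are equivalent under $\Mod(P)$, so the same holds for
each of them. Nonseparating twists and boundary twists generate $\Mod(P)$
\cite[Chapter~4]{FM}, and the latter are central. Hence
$h^{-1}h'\Delta^N$ is a positive word for large $N$.
\end{proof}

\subsection{The translation}\label{translation}

\begin{proof}[Proof of Lemma~\ref{model}]
Let $F=P/\tau$, a once-punctured torus. For $h=\tau$, the manifold $X$ is
a circle bundle over $F$ with fiber $\mu$. Hence
$$Y_\tau=\bdry(F\times D^2)=\#^2(S^1\times S^2).$$
The $t$-fold cyclic cover is the open book $(P,\mathrm{id})$, which is
Stein fillable. So $\xi_\tau$ is tight, and it is therefore the standard
Stein fillable structure, the only tight one on this manifold
\cite{El,Col}. Thus $c^+(\tau)\neq0$.

The curve $\beta$ projects homeomorphically onto a nonseparating curve of
$F$, so $[\beta]$ is primitive in $H_1(Y_\tau)$. The contact class of the
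standard structure is the generator of lowest degree. It lies in the
image of the action of every primitive class of $H_1(Y_\tau)$. This can be
read off from the annulus with trivial monodromy in \cite{HKM3} and the
K\"unneth formula. By (F1), $c^+(\tau T_\beta^{-1})$ is the image of
$c^+(\tau)$ under the map of a $2$-handle attached along $\beta$. The
class $[\beta]$ vanishes in this cobordism, so the map kills the image of
the action of $[\beta]$ \cite{OS2}. Hence $c^+(\tau T_\beta^{-1})=0$.
\end{proof}

\subsection{The Euler class}

\begin{lemma}\label{euler}
The class $c_1(\xi_h)$ is Poincar\'e dual to $\pm(r(h)+1)[\lambda]$.
\end{lemma}

\begin{proof}
Write $V=D^2\times S^1$ so that the circles $\{\mathrm{pt}\}\times S^1$
on $\bdry V$ represent $\mu+\lambda$. The vector field tangent to these
circles is positively tangent to the binding and positively transverse to
the pages. Extend it over $X$ to a field $R$ positively transverse to the
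pages. Convex combinations join $R$ to the Reeb field of a supporting
form, so $\xi_h$ is isomorphic to $E=TY_h/\R R$. Over $X$ the bundle $E$ is
the tangent bundle of the pages, and over $V$ it is $TD^2$.

Let $\nu$ be the section of $E|_{\bdry V}$ which points out of $V$. Given
a trivialization $\sigma$ of $E|_X$, let $\omega:H_1(\bdry V)\to\Z$ record
the winding of $\nu$ relative to $\sigma$. Relative to a trivialization
over $V$, the section $\nu$ winds once along $\mu=\bdry D^2$. Therefore
$c_1(E)$ is dual to $\pm(\omega(\mu)-1)$ times the core of $V$.

We construct $\sigma$ as follows. Extend $h$ over the holes by
translations, and choose an isotopy from the extended map to the linear
map $A$. This identifies $M_h$ with the linear torus bundle. The vertical
tangent bundle of the latter is trivialized by a path from $I$ to $A$ in
$SL(2,\R)$, and we take a path representing $\bar h$.

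On each page, $\sigma$ is homotopic to the constant frame, and $\lambda$
runs clockwise around a hole. Thus $\omega(\lambda)=-1$. Next write
$\kappa_i(h)=\bar hz^{n_i}$. During the isotopy, the derivative at the
center of the $i$th hole traces a path from $I$ to $A$ which represents
$\kappa_i(h)$. The curve $\mu$ passes once along each hole. The winding
along the $i$th passage is the difference between this path and the
chosen one, that is, $\epsilon n_i$ for a universal sign $\epsilon$. To
find the sign, replace $h$ by $hD$. This increases $\sum n_i$ by one, and
it replaces the filling slope $\mu$ by $\mu-\lambda$, which increases
$\omega(\mu)$ by one. So $\epsilon=1$, and
$\omega(\mu)=\sum n_i=-r(h)$.
\end{proof}

\subsection{Critical monodromies}

\begin{proof}[Proof of Proposition~\ref{critical}]
Both $Y_h$ and $Y_{hD^{-1}}$ are rational homology spheres. Since
$c^+(hD^{-1})=0$, statement (F1) shows that every map $F^+_{W,\spc}$ in
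(F3) kills $c^+(\xi_h)$.

Let $\xi_h'$ be $\xi_h$ with the opposite coorientation. It is obtained
from $\xi'_{hD^{-1}}$ by Legendrian surgery along the same knot. By
conjugation, $c^+(\xi'_h)\neq0$ and $c^+(\xi'_{hD^{-1}})=0$. So every
$F^+_{W,\spc}$ kills $c^+(\xi_h')$ as well.

Thus $c^+(\xi_h)\otimes1$ and $c^+(\xi_h')\otimes1$ are nonzero elements
of $\ker\Phi$, which has dimension at most one. They must lie in the same
$\mathrm{Spin}^c$ summand. Hence the $\mathrm{Spin}^c$ structure of
$\xi_h$ is self-conjugate, and $c_1(\xi_h)=0$. By Lemmas~\ref{euler} and
\ref{homology}, $t$ divides $r(h)+1$, so $r(h)=t-1$.

The untwisted sequence in (F3) shows that $c^+(h)$ comes from
$HF^+(-M_h)$. If $\tr\bar h<2$, then by (F4) it is divisible by every
power of $U$. It therefore lies in the image of $HF^\infty(-Y_h)$.
\end{proof}

\subsection{Positive Dehn twists}\label{twists}

\begin{lemma}\label{bplus}
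Let $w=T_{\delta_1}\cdots T_{\delta_p}$, with all $\delta_i$
nonseparating. Suppose that $h$ and $hw$ are regular, and that one of the
following holds:
\begin{enumerate}
\item $p=1$, and $\tr\bar h>2>\tr\overline{hw}$;
\item $p\geq2$, and $hT_{\delta_1}$ is not regular.
\end{enumerate}
Then the Legendrian surgery cobordism $W$ from $Y_h$ to $Y_{hw}$ has
$b_2^+(W)>0$.
\end{lemma}

\begin{proof}
(1) Let $\ell\in\Q$ be the linking number of $\delta_1$ with its push-off
along the page. The manifold for $hT_{\delta_1}^k$ is obtained by
$(-\frac1k)$-surgery relative to the page framing. Its first homology has
order $|H_1(Y_h)|\,|1-k\ell|$, where order $0$ stands for an infinite
group. By Lemma~\ref{homology},
$$|2-\tr(\bar hT_{\delta_1}^k)|=|2-\tr\bar h|\,|1-k\ell|
\quad\text{for all }k\in\Z.$$
The trace is an affine function of $k$. Two affine functions which have
the same absolute values on $\Z$, and the same nonzero value at $0$, are
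equal. So the identity holds without absolute values. Taking $k=1$ gives
$\ell>1$. The intersection form of $W$ is $\langle\ell-1\rangle$, which is
positive.

(2) The ends of $W$ are rational homology spheres, so its rational
intersection form is nondegenerate. The level $Y_{hT_{\delta_1}}$ has
$b_2>0$. Since $W$ is built from this level by attaching $2$-handles on
both sides, the second homology of the level injects into $H_2(W;\Q)$.
This gives a nonzero class of square zero, so the form is indefinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monotone}]
Write $w$ using admissible curves. Move the separating twists to the
left; this replaces them by conjugates, which enclose the same number of
holes. Now cut the word at every place where the monodromy is regular. It
suffices to treat the two kinds of pieces below. In both cases we may
multiply $h$ by a power of $D$, and so assume that $h$ is critical. Then
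$\bar h=u(h)$ and $r(h)=t-1$, and $c^+(hw)\neq0$ by (F1).

\s\n\emph{Case 1: $w=T_\delta$, where $\delta$ encloses $k$ holes and
$1\leq k\leq t-1$.} By (R2), $r(hw)=t-1-k\geq0$ and
$\overline{hw}=\bar h$. By \eqref{threshold}, $u(hw)\leq\bar h=u(h)$.
Since $u_0(hw)=u_0(h)$, we get $e(hw)\leq e(h)$.

\s\n\emph{Case 2: $w=T_{\delta_1}\cdots T_{\delta_p}$ with all $\delta_i$
nonseparating, and $hT_{\delta_1}\cdots T_{\delta_i}$ is not regular for
$0<i<p$.} Put $e=e(h)$, and define elements of $B$ by
$$v_0=u_0(h)z^{-1},\qquad v_i=v_0T_{\delta_1}\cdots T_{\delta_i}.$$
By (B3), $-1<c(v_0)\leq0$. By (R1),
$$\overline{hw}=v_pz^{e+1},\qquad r(hw)=t-1.$$

If $v_p$ is not right-veering, then $u_0(hw)\geq v_pz$. So
\eqref{threshold} gives
$$u(hw)\leq v_pz^{e+1}\leq u_0(hw)z^e,$$
as required.

Suppose instead that $v_p$ is right-veering. As $hw$ is regular, this
means $c(v_p)>0$. The coefficients $c(v_i)$ with $0<i<p$ are integers by
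(B1), and each twist raises the coefficient by at most $\frac12$. Since
$-1<c(v_0)\leq0$, these integers are all zero, and
$0<c(v_p)\leq\frac12$. Therefore $\tr v_p<2$ and $u_0(hw)=v_p$. If $p=1$,
then (B2) forces $c(v_0)=0$, and hence $\tr v_0>2$. So for every $p$,
Lemma~\ref{bplus} gives $b_2^+(W)>0$.

We claim that $hw$ is not critical. If it were, $c^+(hw)$ would come from
$HF^\infty$ by Proposition~\ref{critical}. Then (F1) and (F2) would give
$c^+(h)=0$, contradicting the fact that $h$ is critical. Thus
$c^+(hwD^{-1})\neq0$. By (R2) the reduced monodromy of $hwD^{-1}$ is
$v_pz^e$, and \eqref{threshold} yields
$$u(hwD^{-1})\leq v_pz^e=u_0(hw)z^e.$$
Since $u(hwD^{-1})=u(hw)$, we again have $e(hw)\leq e$.
\end{proof}

\subsection{Trace two}\label{trace2}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose $\tr\bar h=2$. Choose two nonseparating curves in $P$ which meet
once, and rename their twists in $B$ as $a$ and $b$, so that
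$\bar h=z^na^k$ for some integers $n,k$. Let $w$ be the twist in
$\Mod(P)$ corresponding to $b$ if $k\neq0$, and the product corresponding
to $ab$ if $k=0$. Then $hw$ and $hw^{-1}$ are regular. The coefficients of
their reduced monodromies differ from $n$ by at most $\frac12$.

If $n\geq1$, then $\overline{hw^{-1}}$ is right-veering. So
$c^+(hw^{-1})\neq0$, and hence $c^+(h)\neq0$. If $n\leq-1$, then
$\overline{hw}$ is not right-veering. The same is true if $n=0$ and $k<0$,
because $a^kb$ then has trace $2-k>2$ and coefficient $0$. In these two
cases $c^+(hw)=0$, and hence $c^+(h)=0$. All of this agrees with (B3). The
remaining case, $n=0$ and $k\geq0$, is the one excluded in the statement.
\end{proof}

The exclusion is necessary for every $t\geq2$. Both $\tau$ and
$\tau D^{-1}$ have reduced monodromy $1$, and $c^+(\tau)\neq0$. In the
notation of Section~\ref{translation}, $X=F\times S^1$, and the curve
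$\lambda$ is isotopic to $\bdry F\times\{\mathrm{pt}\}$. So the cobordism
between $Y_\tau$ and $Y_{\tau D^{-1}}$ is the same smooth cobordism as the
one between the ordinary open books $(F,\mathrm{id})$ and $(F,z^{-1})$. In
both situations the incoming class is that of the standard contact
structure. By (F1), $c^+(\tau D^{-1})$ is identified with the contact
class of $(F,z^{-1})$, which is zero.

\section{Planar pages}\label{zero}

\begin{proof}[Proof of Theorem~\ref{planar}]
For $t=1$ the page is a disk and the contact structure is the standard one
on $S^3$. For $t\geq2$, let $P$ be a sphere with $t$ holes spaced evenly
along the equator, and let $\tau$ be the rotation of order $t$ about the
polar axis.

For $h=\tau$, the manifold $X$ is Seifert fibered over a disk with two
exceptional fibers, and $\mu$ is a regular fiber. So $Y_\tau$ is a
connected sum of two lens spaces. The structure $\xi_\tau$ is tight,
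because it is covered by the structure supported by $(P,\mathrm{id})$. A
tight structure on a connected sum is a connected sum of tight structures
\cite{Col}, and tight lens spaces are Stein fillable \cite{Ho}. Hence
$c^+(\tau)\neq0$.

The group $\Mod(P)$ is generated by the boundary twists together with
twists $T_{ij}$ about curves enclosing two holes $i<j<t$. These can be
chosen so that the generalized lantern relation
$$T_{\gamma_t}\,(T_{\gamma_1}\cdots T_{\gamma_{t-1}})^{t-3}
=\prod_{i<j<t}T_{ij}$$
holds for a suitable ordering of the product. So each $T_{ij}^{-1}$ is a
positive word times powers of boundary twists. It follows that, for any
$\varphi\in\Mod(P)$, the element $\varphi\Delta^N$ is a positive word for
large $N$. By (F1) and \eqref{move}, the monodromy $h=\tau\varphi$ then
satisfies $c^+(hD^{tN})\neq0$.

All the manifolds $Y_{hD^n}$ are rational homology spheres by
Lemma~\ref{homology}. Hence the map $\Phi$ of (F3) is injective for every
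$n$. By (F1), it sends $c^+(hD^n)\otimes1$ to a multiple of
$c^+(hD^{n-1})\otimes1$. Therefore $c^+(hD^n)\neq0$ implies
$c^+(hD^{n-1})\neq0$. Descending from $n=tN$ to $n=0$ gives
$c^+(h)\neq0$.
\end{proof}

\end{document}
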